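\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\VN}{\mathcal{N}}
\newcommand{\UO}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\beta^{(2)}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\pr}{pr}

\title[A Vanishing Criterion for $L^2$-Betti Numbers]{A Short Proof of a Vanishing Criterion for \texorpdfstring{$L^2$}{L2}-Betti Numbers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\leq H\leq G$ be countable groups with $N$ normal and $H$ of infinite index in $G$. S\'anchez-Peralta proved, by means of measured groupoids, that the $L^2$-Betti numbers of $G$ vanish up to degree $k$ if those of $N$ vanish below degree $k$ and the $k$th one of $H$ is finite. We give a one-page proof that uses only group homology and the basic properties of the von Neumann dimension. In addition, we extend the criterion to subnormal subgroups $N$ of any depth, which answers a question of Hillman.
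\end{abstract}

\maketitle

\section{Introduction}

If $H$ is a finite index subgroup of a countable group $G$, then their $L^2$-Betti numbers satisfy $\bt_k(H)=|G:H|\,\bt_k(G)$. Read for an infinite index subgroup, this formula would say that $\bt_k(G)$ is zero whenever $\bt_k(H)$ is finite. That is false in general, as a cyclic subgroup of a non-abelian free group shows, but it becomes true under normality assumptions. D.~Gaboriau proved it for $k=1$ and $H$ infinite and normal \cite[Th\'eor\`eme 6.8]{Gab02}. R.~Sauer and A.~Thom proved it in every degree $k$ for normal subgroups whose $L^2$-Betti numbers vanish below $k$ \cite{SauerThom}. For $k=1$, J.~Peterson and A.~Thom weakened the normality assumption; for instance, it is enough that $H$ contain an infinite normal subgroup of $G$ \cite[Theorem 5.12]{PT}. The next theorem of P.~S\'anchez-Peralta contains these three statements.

\begin{thm}[{\cite[Theorem 1.2]{SP}}]\label{thm: main}
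Let $N\leq H\leq G$ be countable groups with $N$ normal in $G$ and $|G:H|$ infinite, and let $k\geq 1$. If $\bt_i(N)=0$ for $0\leq i\leq k-1$ and $\bt_k(H)<\infty$, then $\bt_i(G)=0$ for $0\leq i\leq k$.
\end{thm}

The proofs in \cite{Gab02,SauerThom,PT} go through measured equivalence relations or groupoids, and M.~Bourdon, F.~Martin and A.~Valette asked for a cohomological proof of Gaboriau's theorem \cite{BMV}. For $H=N$ an algebraic proof is given in \cite[Section 5]{SP}. It works over the crossed product of $G/N$ with the ring of operators affiliated to $N$, and there is no such ring for a non-normal $H$. Accordingly, the general case is proved in \cite{SP} by passing to a generalized Bernoulli action of $G$, constructing finite index subgroupoids, and developing a change of rings theory up to dimension zero for their groupoid rings. As far as we know, every previous proof of Theorem \ref{thm: main} uses groupoids, even for $k=1$.

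The purpose of this note is to give a direct proof. We look at the image of the natural map
\[
\Ho_k(N;\VN(N))\longrightarrow \Ho_k(G;\VN(G)),
\]
where $\VN(\cdot)$ is the group von Neumann algebra. This image is $G$-invariant, and it generates the target up to dimension zero. Moreover, the map factors through $\Ho_k(H;\VN(H))$, so the image lies in an $\VN(H)$-module of finite dimension. But the $G$-orbit of an element that generates an $\VN(G)$-module of positive dimension spans an $\VN(H)$-module of infinite dimension, and the theorem follows.

The last assertion is a count of cosets. For a normal subgroup, the same count is at the heart of \cite[Theorem 5.1]{SP}, a result whose suggestion is credited there to A.~Jaikin-Zapirain; we prove the form that we need in Lemma \ref{lem: orbit}. The homological facts are standard ones, of the kind behind \cite[Theorem 7.2(2)]{Luck}. What is new is to apply the count to single orbits inside the homology of $G$. Then $G$ does not have to act on the homology of $H$, so neither an intermediate ring nor an intermediate groupoid is required.

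Furthermore, maps between homology groups can be composed along a subnormal series. With one more page of work this gives the following extension, which was proved for depth at most $2$ in \cite[Corollary 1.4]{SP}.

\begin{thm}\label{thm: subnormal}
Theorem \ref{thm: main} remains true if $N$ is only assumed to be subnormal in $G$.
\end{thm}

Finally, the case $k=1$ answers a question of J.~A.~Hillman. For finitely generated $G$, the next statement is Hypothesis $B$ in his work on subnormal subgroups of $PD_3$-groups \cite{Hillman}, and it was left open in \cite{SP}.

\begin{cor}\label{cor: Hillman}
Let $G$ be a countable group with $\bt_1(G)>0$. Then every finitely generated subgroup that contains an infinite subnormal subgroup of $G$ has finite index in $G$.
\end{cor}

\subsection*{Organization of the paper}

Section \ref{sec: prelims} collects the textbook facts on dimension and homology that we use. Section \ref{sec: proof} contains the whole proof of Theorem \ref{thm: main}. Section \ref{sec: subnormal}, which is not needed for that proof, deals with subnormal subgroups. No result of \cite{SP} is used.

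\section{Preliminaries}\label{sec: prelims}

All groups are countable, and modules are left modules unless we say otherwise.

\subsection{Von Neumann dimension}

We regard the von Neumann algebra $\VN(K)$ of a group $K$ as the set of those $a\in\ell^2(K)$ for which convolution with $a$ is a bounded operator on $\ell^2(K)$. Its trace is $\trace(a)=\langle a,1\rangle$. Thus $\C[K]\subseteq\VN(K)\subseteq\ell^2(K)$, and $\VN(K)=\VN(G)\cap\ell^2(K)$ whenever $K\leq G$. The bounded operators on $\ell^2(K)^n$ that commute with the left action of $K$ are the right multiplications by matrices over $\VN(K)$.

For an idempotent $n\times n$ matrix $p$ over $\VN(K)$, the projective module $\VN(K)^np$ has dimension $\sum_j\trace(p_{jj})$. L\"uck's dimension $\dim_K M\in[0,\infty]$ of an arbitrary $\VN(K)$-module $M$ is the supremum of the dimensions of its finitely generated projective submodules.

\begin{thm}[{\cite[Theorems 6.7 and 6.29]{Luck}}]\label{thm: Luck}
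The following holds.
\begin{enumerate}[label=(\roman*)]
\item The function $\dim_K$ is additive on short exact sequences, and the dimension of a directed union of submodules is the supremum of their dimensions.
\item A submodule $R\subseteq\VN(K)^n$ has the same dimension as the intersection of the kernels of all homomorphisms $\VN(K)^n\to\VN(K)$ that vanish on $R$.
\item If $K\leq G$, then the functor $\VN(G)\otimes_{\VN(K)}-$ is exact and preserves dimension.
\end{enumerate}
\end{thm}

By (i), the modules of dimension zero are closed under subquotients, extensions and arbitrary sums. We shall use (ii) in the following form, where $e_1,\ldots,e_n$ is the standard basis of $\VN(K)^n$ and distances are taken in $\ell^2(K)^n$.

\begin{lem}\label{lem: distance}
For every submodule $R\subseteq\VN(K)^n$ we have
\[
\dim_K\big(\VN(K)^n/R\big)=\sum_{j=1}^n\dist(e_j,R)^2.
\]
\end{lem}

\begin{proof}
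The orthogonal projection of $\ell^2(K)^n$ onto $R^\perp$ is right multiplication by a matrix $p$ over $\VN(K)$. Every homomorphism $\VN(K)^n\to\VN(K)$ is $\ell^2$-continuous, and the columns of $p$ define homomorphisms that vanish on $R$. Hence the intersection in Theorem \ref{thm: Luck}(ii) is $\VN(K)^n\cap\overline{R}=\VN(K)^n(1-p)$. So the quotient has dimension $\sum_j\trace(p_{jj})=\sum_j\|e_jp\|_2^2$.
\end{proof}

\subsection{Homological algebra}

Let $P_\bullet$ be the bar resolution of the trivial $\C[G]$-module $\C$. It is a free resolution over every subgroup $K$ of $G$, so for a right $\C[K]$-module $A$ we have $\Ho_i(K;A)=\Ho_i(A\otimes_{\C[K]}P_\bullet)$. By definition,
\[
\bt_i(K)=\dim_K\Ho_i(K;\VN(K)).
\]
For $K\leq L\leq G$, the chain map $a\otimes y\mapsto a\otimes y$ induces an $\VN(K)$-linear map $\Ho_i(K;\VN(K))\to\Ho_i(L;\VN(L))$. These \emph{natural maps} are compatible with composition. Moreover, Theorem \ref{thm: Luck}(iii) gives
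\begin{equation}\label{eq: induction}
\Ho_i(K;\VN(G))\cong\VN(G)\otimes_{\VN(K)}\Ho_i(K;\VN(K)),
\end{equation}
and this $\VN(G)$-module has dimension $\bt_i(K)$.

If $N$ is normal in $G$, we have the Lyndon--Hochschild--Serre spectral sequence \cite[6.8.2]{Weibel}
\begin{equation}\label{eq: LHS}
E^2_{ij}=\Ho_i\big(G/N;\Ho_j(N;\VN(G))\big)\Longrightarrow\Ho_{i+j}(G;\VN(G)),
\end{equation}
in which $E^\infty_{0j}$ is the image of $\Ho_j(N;\VN(G))\to\Ho_j(G;\VN(G))$. It is natural in the coefficients, so it is a spectral sequence of left $\VN(G)$-modules.

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We begin with the count of cosets.

\begin{lem}\label{lem: orbit}
Let $H$ be an infinite index subgroup of $G$ and $x$ an element of an $\VN(G)$-module. If the orbit $Gx$ lies in an $\VN(H)$-submodule $W$ with $\dim_HW<\infty$, then $\dim_G(\VN(G)x)=0$.
\end{lem}

\begin{proof}
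Choose $t_1,\ldots,t_n\in G$ such that the cosets $Ht_j$ are distinct, and set
\[
L=\{a\in\VN(G):ax=0\},\qquad R=\Big\{(a_j)\in\VN(H)^n:\sum_j a_jt_jx=0\Big\}.
\]
The map $(\xi_j)\mapsto\sum_j\xi_jt_j$ is an isometry from $\ell^2(H)^n$ into $\ell^2(G)$, which sends $e_j$ to $t_j$ and $R$ into $L$. Since $L$ is a left ideal, $t_jL=L$, and hence
\[
\dist(e_j,R)\geq\dist(t_j,L)=\dist(1,L).
\]
Now $\VN(H)^n/R$ embeds in $W$ and $\VN(G)/L\cong\VN(G)x$. So by Lemma \ref{lem: distance}
\[
\dim_HW\geq\sum_{j=1}^n\dist(e_j,R)^2\geq n\dist(1,L)^2=n\dim_G(\VN(G)x).
\]
As $n$ is arbitrary, the lemma follows.
\end{proof}

Fix $k\geq1$. For a subgroup $K$ of $G$, we denote by $V_K$ the image of the natural map
\[
\Ho_k(K;\VN(K))\longrightarrow V_G:=\Ho_k(G;\VN(G)).
\]
It is an $\VN(K)$-submodule of $V_G$ with $\dim_KV_K\leq\bt_k(K)$, and $K\leq L$ implies $V_K\subseteq V_L$. We write $\VN(G)V_K$ for the $\VN(G)$-submodule that it generates.

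\begin{lem}\label{lem: normal}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}[label=(\roman*)]
\item We have $gV_N\subseteq V_N$ for every $g\in G$.
\item If $\bt_i(N)=0$ for all $i<k$, then $\bt_i(G)=0$ for all $i<k$, and $\dim_G\big(V_G/\VN(G)V_N\big)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $g$ normalizes $N$ and $\VN(N)$, the rule $a\otimes y\mapsto gag^{-1}\otimes gy$ defines a chain map from $\VN(N)\otimes_{\C[N]}P_\bullet$ to itself. In $\VN(G)\otimes_{\C[G]}P_\bullet$ we have $gag^{-1}\otimes gy=ga\otimes y$. So if a cycle represents $x\in V_N$, then its image under this chain map represents $gx$.

(ii) In \eqref{eq: LHS}, the term $E^2_{ij}$ is a subquotient of a direct sum of copies of $\Ho_j(N;\VN(G))$. By \eqref{eq: induction}, it has dimension zero when $j<k$, and then so does $E^\infty_{ij}$. Therefore $\Ho_i(G;\VN(G))$ has dimension zero for $i<k$, and so does $V_G/E^\infty_{0k}$. Finally, $E^\infty_{0k}$ is the image of $\Ho_k(N;\VN(G))$, which is $\VN(G)V_N$ by \eqref{eq: induction}.
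\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $x\in V_N$. By Lemma \ref{lem: normal}(i) we have $Gx\subseteq V_N\subseteq V_H$, and $\dim_HV_H\leq\bt_k(H)<\infty$. Thus $\dim_G(\VN(G)x)=0$ by Lemma \ref{lem: orbit}. Summing over all $x\in V_N$ gives $\dim_G(\VN(G)V_N)=0$. Now Lemma \ref{lem: normal}(ii) yields $\bt_k(G)=\dim_GV_G=0$, as well as the vanishing in lower degrees.
\end{proof}

\begin{rem}
The same proof works with coefficients. Let $M$ be any $\C[G]$-module and let $P_\bullet$ be a free resolution of $M$ instead of $\C$. Then $\Ho_i(K;A)$ is replaced by $\Tor_i^{\C[K]}(A,M)=\Ho_i(K;A\otimes_{\C}M)$, and \eqref{eq: induction} and \eqref{eq: LHS} still hold. Hence Theorem \ref{thm: main} is valid for the numbers $\dim_K\Tor_i^{\C[K]}(\VN(K),M)$ in place of $\bt_i(K)$. If $N$ acts trivially on $M$, then $\Tor_i^{\C[N]}(\VN(N),M)$ is a direct sum of copies of $\Ho_i(N;\VN(N))$. So the case $H=N$ also recovers \cite[Theorem 1.1]{SP}, which is stated with affiliated operators; these give the same dimensions \cite[Theorem 8.29]{Luck}.
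\end{rem}

\section{Subnormal Subgroups}\label{sec: subnormal}

We keep the notation of Section \ref{sec: proof}. When $N$ is only subnormal, Lemma \ref{lem: normal}(i) no longer applies to $V_N$. We shall map $V_G$ to $\VN(G)\subseteq\ell^2(G)$ and show that the closure of the image of $V_N$ is nevertheless $G$-invariant. Closures are taken in the $\ell^2$-norm, and we use repeatedly that $\|ab\|_2\leq\|a\|_2\|b\|$ for $a\in\ell^2(G)$ and $b\in\VN(G)$, where $\|b\|$ is the operator norm.

To find such a map we need the ring $\UO(G)$ of operators affiliated to $\VN(G)$. It is flat over $\VN(G)$ \cite[Theorem 8.22]{Luck} and self-injective (see \cite{Berberian} and \cite[Lemma 2.1]{PT}), so it is an injective $\VN(G)$-module. By the spectral theorem, for every $u\in\UO(G)$ there are projections $q\in\VN(G)$ with $uq\in\VN(G)$ and $\trace(1-q)$ arbitrarily small. The next argument is taken from the proof of \cite[Theorem 2.2]{PT}.

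\begin{lem}\label{lem: functional}
If $\bt_k(G)>0$, then there is a non-zero $\VN(G)$-homomorphism $f:V_G\to\VN(G)$.
\end{lem}

\begin{proof}
Let $C$ be the quotient of $\VN(G)\otimes_{\C[G]}P_k$ by the boundaries. It contains $V_G$, and it has a countable generating set $c_1,c_2,\ldots$ because $G$ is countable. Since $\dim_GV_G>0$, the module $V_G$ has a non-zero projective submodule. Choose a homomorphism from this submodule to $\VN(G)$ taking some value $b\neq0$, and extend it to $F:C\to\UO(G)$ by injectivity.

Given $\varepsilon>0$, pick projections $q_j$ with $F(c_j)q_j\in\VN(G)$ and $\trace(1-q_j)\leq2^{-j}\varepsilon$. Their infimum $q$ satisfies $\trace(1-q)\leq\varepsilon$ and $F(C)q\subseteq\VN(G)$. As $\|b-bq\|_2\leq\|b\|\sqrt{\varepsilon}$, we have $bq\neq0$ when $\varepsilon$ is small. Then $f(v)=F(v)q$ is the desired map.
\end{proof}

We now give the counterparts of Lemmata \ref{lem: orbit} and \ref{lem: normal}.

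\begin{lem}\label{lem: closure}
Let $H$ be an infinite index subgroup of $G$ and $J\subseteq\VN(G)$ an $\VN(H)$-submodule with $\dim_HJ<\infty$. If $\overline{J}$ is invariant under left multiplication by $G$, then $J=0$.
\end{lem}

\begin{proof}
Let $T$ be a right transversal of $H$ in $G$, so that $\ell^2(G)=\bigoplus_{t\in T}\ell^2(H)t$. A closed $H$-invariant subspace $D\subseteq\ell^2(G)$ is a Hilbert $H$-module of von Neumann dimension $\sum_{t\in T}\|\pr_D(t)\|_2^2$, where $\pr_D$ is the orthogonal projection onto $D$. Moreover, a bounded equivariant map with dense image does not increase this dimension \cite[Definitions 1.8 and 1.10, Theorem 1.12(2)]{Luck}.

Let $J'\cong\VN(H)^m/R$ be the submodule generated by $b_1,\ldots,b_m\in J$. The bounded $H$-map $\ell^2(H)^m\to\ell^2(G)$ given by $(\xi_i)\mapsto\sum_i\xi_ib_i$ vanishes on $R$, and so it sends $R^\perp$ onto a dense subspace of $\overline{J'}$. The von Neumann dimension of $R^\perp$ is $\sum_i\dist(e_i,R)^2$, which equals $\dim_HJ'$ by Lemma \ref{lem: distance}. Hence $\sum_{t\in T}\|\pr_{\overline{J'}}(t)\|_2^2\leq\dim_HJ$. As $J'$ grows, $\pr_{\overline{J'}}$ converges strongly to $\pr_{\overline{J}}$, and therefore
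\[
\sum_{t\in T}\|\pr_{\overline{J}}(t)\|_2^2\leq\dim_HJ<\infty.
\]
By $G$-invariance, $\|\pr_{\overline{J}}(g)\|_2$ does not depend on $g\in G$. Since $T$ is infinite, this number is zero, and thus $\overline{J}=0$.
\end{proof}

\begin{prop}\label{prop: dense}
Let $N$ be a subnormal subgroup of $G$ with $\bt_i(N)=0$ for all $i<k$. Then $\bt_i(G)=0$ for all $i<k$, and $\overline{f(V_N)}=\overline{f(V_G)}$ for every $\VN(G)$-homomorphism $f:V_G\to\VN(G)$.
\end{prop}

\begin{proof}
Let $N=N_0\trianglelefteq N_1\trianglelefteq\cdots\trianglelefteq N_d=G$. By Lemma \ref{lem: normal}(ii) and induction, the $L^2$-Betti numbers of every $N_j$ vanish below degree $k$. It remains to show that $f(V_L)\subseteq\overline{f(V_K)}$ for $K=N_j$ and $L=N_{j+1}$.

Apply Lemma \ref{lem: normal} to $K\trianglelefteq L$, and push the result forward along the $\VN(L)$-linear map $\Ho_k(L;\VN(L))\to V_G$. We get that $V_K$ is $L$-invariant and that $\dim_L\big(V_L/\VN(L)V_K\big)=0$. Since $\C[L]$ is $\ell^2$-dense in $\VN(L)$, the first property gives
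\[
f(\VN(L)V_K)=\VN(L)f(V_K)\subseteq\overline{\C[L]f(V_K)}=\overline{f(V_K)}.
\]
Now let $x\in V_L$. Its class in $V_L/\VN(L)V_K$ generates a module of dimension zero. So by Lemma \ref{lem: distance} there are $a_n\in\VN(L)$ with $a_nx\in\VN(L)V_K$ and $\|1-a_n\|_2\to0$. Hence $f(x)=\lim_n a_nf(x)=\lim_nf(a_nx)$ lies in $\overline{f(V_K)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: subnormal}]
Proposition \ref{prop: dense} covers the degrees below $k$. Suppose that $\bt_k(G)>0$, take $f$ as in Lemma \ref{lem: functional}, and set $J=f(V_H)$. Then $\dim_HJ\leq\bt_k(H)<\infty$. Since $V_N\subseteq V_H\subseteq V_G$, Proposition \ref{prop: dense} gives $\overline{J}=\overline{f(V_G)}$, which is non-zero and $G$-invariant. This contradicts Lemma \ref{lem: closure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: Hillman}]
Let $H$ be finitely generated and let $N\leq H$ be infinite and subnormal in $G$. Then $\bt_0(N)=0$ \cite[Theorem 6.54(8)]{Luck}. Also, $\bt_1(H)$ is finite, because $\C$ has a free $\C[H]$-resolution that is finitely generated in degree one. If $|G:H|$ were infinite, Theorem \ref{thm: subnormal} with $k=1$ would give $\bt_1(G)=0$.
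\end{proof}

\end{document}
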